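\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[The bunkbed inequality by matching]{The bunkbed inequality on the complete graph by matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bunkbed of a graph consists of a lower and an upper copy of that graph,
with some pairs of corresponding vertices joined by vertical edges.
The bunkbed inequality says that, in bond percolation, a lower vertex is at least
as likely to reach a given lower vertex as the vertex above it.
Van Hintum and Lammers proved this for the complete graph by computing conditional
connection probabilities.
This note gives a proof with no computation.
A matching between the two layers makes some contributions cancel,
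and an exchange of edges deals with the others.
\end{abstract}

\maketitle

\section{Introduction and main result}

When two copies of a graph are stacked and their edges are deleted at random,
one expects a connection within a copy to be easier than a connection between the copies.
This is Kasteleyn's bunkbed conjecture; see \cite[Remark~5]{BK}.
It is false for general graphs, but true for complete graphs.
The purpose of this note is to prove the latter fact by a direct combinatorial argument.
We begin with the graph and the model.

Given a finite graph $G=(V,E)$ and a set $H\subset V$, take two disjoint copies of $G$,
called the \emph{lower} and the \emph{upper layer}.
Denote the lower and upper copies of $v\in V$ by $v^-$ and $v^+$.
Adding a \emph{vertical} edge $v^-v^+$ for each $v\in H$ produces
the bunkbed graph $\operatorname{BB}(G,H)$.

A \emph{configuration} declares each edge within a layer open or closed;
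the vertical edges are open in every configuration.
Under the measure $\mathbb P_p$, the edges within the layers are open independently
with probability $p$.
Two vertices $x$ and $y$ are \emph{connected}, written $x\leftrightarrow y$,
if they lie in the same component of the open subgraph.
The complete graph on $[n]=\{1,\dots,n\}$ is denoted by $K_n$.

\begin{theorem*}[Van Hintum and Lammers \cite{HL}]
For all $n\in\mathbb N$, $H\subset[n]$, $p\in[0,1]$ and $v,w\in[n]$,
percolation on $\operatorname{BB}(K_n,H)$ satisfies
\begin{equation}\label{eq:main}
  \mathbb P_p(v^-\leftrightarrow w^-)\geq\mathbb P_p(v^-\leftrightarrow w^+).
\end{equation}
\end{theorem*}

The cases $p=\frac12$ and $p\geq\frac12$ are due to de Buyer \cite{B1,B2}.
The proof in \cite{HL} averages over $v$, conditions on the open subgraph with $w^-$ and $w^+$
removed, and splits the relevant events into intersections of four independent events.
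After symmetrisation, the resulting sum is shown to be nonnegative term by term.
Richthammer \cite{R} extended that calculation to other symmetric graphs.
He also found a second argument, which removes both copies of $v$ and of $w$ and arrives at a sum of squares
indexed by partitions of the remaining components into three classes.
Ayyer, Linusson and Ravichandran \cite{ALR} adapted the calculation of \cite{HL}
to the random-cluster model.
The general conjecture was disproved by Gladkov, Pak and Zimin \cite{GPZ},
who built on work of Hollom \cite{Ho}.

We keep two ideas from \cite{HL}: summing over starting vertices in both layers,
and looking at the components left when $w^-$ and $w^+$ are removed.
The conditioning, the factorisation and all of the algebra are replaced by a matching inside these components.
No probability is evaluated, and the only property of $\mathbb P_p$ that we need is that
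configurations with equally many open edges are equally likely.
Exchanging edges between the layers is familiar from Linusson's mirror argument \cite{L}.
There an edge is exchanged with its own copy, whereas here the exchange follows the matching,
which depends on the configuration.

\section{Proof of the theorem}

\begin{proof}
Fix $w$. We may assume that $v\neq w$.
Call a vertex $x\notin\{w^-,w^+\}$ \emph{good} if it is connected to the copy of $w$
in its own layer but not to the other copy, and \emph{bad} if the reverse holds.
The left side of \eqref{eq:main} minus the right side is then
$\mathbb P_p(v^-\text{ good})-\mathbb P_p(v^-\text{ bad})$.
By the symmetry between the layers, this number is the same for $v^+$ as for $v^-$,
and it is zero if $v\in H$, since then $v^-\leftrightarrow v^+$.
By the symmetry of $K_n$, it takes one common value for all $v\notin H\cup\{w\}$.
So it suffices to show that the expected number of good vertices is at least
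the expected number of bad vertices.

Remove $w^-$ and $w^+$ from the open subgraph, and call the remaining components \emph{pieces}.
In each piece, using the order of $[n]$, match the first lower vertex with the first upper vertex,
the second with the second, and so on until one layer runs out.
Two partners are connected and lie in opposite layers, so either one is good exactly when the other is bad.
In every configuration, the matched vertices therefore include as many good ones as bad ones.
It remains to prove, for each fixed $x\notin\{w^-,w^+\}$, that
\begin{equation}\label{eq:unmatched}
  \mathbb P_p(x\text{ unmatched and good})\geq\mathbb P_p(x\text{ unmatched and bad}).
\end{equation}

Say that $x$ is a lower vertex; the other case is symmetric.
Given a configuration in which $x$ is unmatched, let $C$ be the piece of $x$,
and for every matched pair $y^-,z^+$ in $C$ exchange the states of the edges $y^-w^-$ and $z^+w^+$.
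These edges exist because $K_n$ is complete.
The exchange preserves the pieces and the matching, so it is its own inverse.
It also preserves the number of open edges, and hence the probability of the configuration.

Suppose that $x$ is bad before the exchange.
Then $w^-\not\leftrightarrow w^+$, some open edge leaves $C$, and all such edges end at $w^+$.
Every upper vertex of $C$ is matched, because the lower vertex $x$ is not.
Thus after the exchange some open edge leaves $C$, and all such edges end at $w^-$.
A piece attached only to $w^-$ creates no path from $w^-$ to $w^+$, so we still have $w^-\not\leftrightarrow w^+$.
Hence $x$ has become good, which proves \eqref{eq:unmatched}.
\end{proof}

\begin{remark*}
When $x$ is bad, the exchange just moves $C$ from the component of $w^+$ to that of $w^-$,
so it also preserves the number of components of the open subgraph.
The same proof therefore gives \eqref{eq:main} whenever the probability of a configuration
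depends only on its numbers of open edges and of components.
Examples are the random-cluster measures with the vertical edges held open (compare \cite[Theorem~4.1]{ALR})
and the uniform measure on configurations with a prescribed number of open edges.
\end{remark*}

\end{document}
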